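\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newcommand\fg{\mathfrak g}
\newcommand{\inprod}[1]{\langle #1\rangle}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\sat}{sat}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[$G$-complete reducibility and small modules]
{$G$-complete reducibility and small modules:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bate, Herpel, Martin and R\"ohrle proved that, for a connected reductive
group $G$ in characteristic $p>0$, a $G$-completely reducible subgroup
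acts semisimply on every $G$-module of dimension at most $p$.
They deduced this from three semisimplicity theorems of Jantzen and Serre.
We give a short uniform proof which assumes none of the three.
It rests on the linkage principle and on a count of degrees in the
equations of a maximal unipotent subgroup.

We also give direct proofs of the converse statements of the same authors,
with the bound $p>2\dim V-2$ relaxed to $p\ge \dim V$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Fix an algebraically closed field $k$ of characteristic $p>0$, a connected
reductive group $G$ over $k$, a closed subgroup $H$ of $G$, and a
finite-dimensional rational representation $\rho\colon G\to\GL(V)$.
The subgroup $H$ is called \emph{$G$-completely reducible}, or $G$-cr, if
each parabolic subgroup of $G$ containing $H$ has a Levi subgroup
containing $H$, \cite{serre2}. The module $V$ is called
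\emph{non-degenerate} if $(\ker\rho)^\circ$ is a torus.

The purpose of this note is to simplify the proof of the following theorem
of Bate, Herpel, Martin and R\"ohrle.

\begin{thm}[{\cite[Thm.\ 1.3]{BHMR}}]
\label{thm:main}
Let $\dim V\le p$. Then every $G$-completely reducible subgroup $H$ of $G$
acts semisimply on $V$.
\end{thm}

The proof in \cite{BHMR} combines three substantial results.
The first is the case $H=G$, which is due to Jantzen \cite{jantzen0};
his argument draws on computations of the cohomology of Frobenius kernels,
cf.\ the final remark of \cite{mcninch}.
The second is Serre's theorem that $G$-cr subgroups act semisimply on
modules of height less than $p$, \cite[Thm.\ 5.4(i)]{serre2}. For this one
constructs a logarithm on the unipotent variety of a reductive group and
shows that it is compatible with such modules, see \cite{serre1} and the
case-free treatment of Balaji, Deligne and Parameswaran \cite{BDP}.
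The third is Serre's tensor product theorem \cite[Thm.\ 1]{serre0}.
The later generalization of Theorem \ref{thm:main} in \cite{BBLMR} is
proved by reduction to Theorem \ref{thm:main} itself.

Our proof occupies Sections \ref{sec:jantzen} and \ref{sec:main}.
It quotes none of these three results, only the standard facts listed in
Section \ref{sec:prelims}. There are two simplifications.
First, Jantzen's theorem follows from the linkage principle by a congruence
and a parity argument (Lemma \ref{lem:h1}).
Second, in a representation of height less than $p$, a maximal unipotent
subgroup is defined by equations of weighted degree less than $p$. This
shows at once that the image of the group is saturated (Proposition
\ref{prop:saturated}), so no logarithm is needed.
The tensor product theorem drops out because we remove all Frobenius twists
simultaneously.

Several ingredients are borrowed. The strategy of passing to a saturated
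closure is Serre's \cite{serre0}, \cite{serre1}, and saturation and
interpolation at the points of $\mathbb F_p$ are familiar from his work and
that of Nori \cite{nori}. Steinberg's theorem and Jantzen's estimate (Lemma
\ref{lem:height}) are already used together in \cite{BHMR}.
McNinch \cite{mcninch} applies the linkage principle to the cohomology of
small modules, with the help of Weyl's degree formula and tables.
The conclusion of Proposition \ref{prop:saturated} is also known,
cf.\ \cite{serre1} and \cite[Lem.\ 4.3]{GHT}; it is the proof which appears
to be new.

\medskip

Section \ref{sec:converse}, which is not needed for Theorem \ref{thm:main},
treats the results of \cite{BHMR} in the opposite direction.

\begin{thm}
\label{thm:converse}
Let $V$ be non-degenerate with $\dim V\le p$.
\begin{itemize}
\item[(i)] If $p\nmid (H:H^\circ)$, then $H$ is $G$-completely reducible
exactly when $H^\circ$ is reductive.
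\item[(ii)] If $H$ acts semisimply on $V$, then $H$ is $G$-completely
reducible.
\end{itemize}
\end{thm}

For $p>2\dim V-2$ these are \cite[Thms.\ 3.5 and 3.3(ii)]{BHMR}.
With the present bound they can also be derived from
\cite[Thms.\ 4.4 and 5.4]{serre2}, but that route involves case-by-case
work. The last statement holds in every positive characteristic.

\begin{thm}[{\cite[Thm.\ 1.4]{BHMR}}]
\label{thm:end}
Let $V$ be non-degenerate and suppose that $V\otimes V^*$ is a semisimple
$H$-module. Then $H$ is $G$-completely reducible, and $\rho(H)$ is
separable in $\rho(G)$.
\end{thm}

Here $H$ is \emph{separable in $G$} if $\dim C_G(H)=\dim(\Lie G)^H$.

\section{Preliminaries}
\label{sec:prelims}

All modules are rational and finite-dimensional, and cohomology is rational
cohomology. Choose a maximal torus $T$ of $G$, with character group $X$,
root system $R$ and Weyl group $W$. Choose positive roots $R^+$, let $U$ be
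the corresponding maximal unipotent subgroup, and let $w_0\in W$ be the
longest element. Put
\[
\tau_0=\sum_{\alpha\in R^+}\alpha^\vee,\qquad
n(\lambda)=\inprod{\lambda,\tau_0}\quad(\lambda\in X).
\]
Then $n(\alpha)=2$ for simple roots $\alpha$, and
$n(w_0\lambda)=-n(\lambda)$. The \emph{height} $n(V)$ is the largest value
of $n$ on the weights of $V$. So $|n(\mu)|\le n(V)$ for each weight $\mu$
of $V$, and the simple module $L(\lambda)$ of highest weight $\lambda$ has
height $n(\lambda)$.

Suppose for the moment that $G$ is semisimple and simply connected. Let $F$
be its standard Frobenius endomorphism and $\delta$ the half-sum of the
positive roots. A dominant weight $\lambda$, or the module $L(\lambda)$, is
\emph{restricted} if $\inprod{\lambda,\alpha^\vee}<p$ for all simple
$\alpha$. Any dominant weight has a unique expansion
$\lambda=\sum_i p^i\lambda_i$ with restricted $\lambda_i$, and we set
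\[
m(\lambda)=\sum_i n(\lambda_i).
\]
We use the following textbook facts, see
\cite[II.3.15--3.17, II.6.17]{RAGS}.

\begin{thm}
\label{thm:facts}
Let $G$ be semisimple and simply connected.
\begin{itemize}
\item[(i)] {\rm (Curtis)} A restricted simple $G$-module is simple for
$\Lie G$.
\item[(ii)] A $G$-module killed by $\Lie G$ is the pull-back of a
$G$-module along $F$.
\item[(iii)] {\rm (Steinberg)} For restricted
$\lambda_0,\dots,\lambda_{r-1}$, the pull-back of the simple $G^r$-module
$L(\lambda_0)\boxtimes\dots\boxtimes L(\lambda_{r-1})$ along
$(1,F,\dots,F^{r-1})\colon G\to G^r$ is $L(\sum_i p^i\lambda_i)$.
\item[(iv)] {\rm (Linkage principle)} If $H^1(G,L(\nu))\ne0$, then
$\nu+\delta\in W\delta+p\mathbb ZR$.
\end{itemize}
\end{thm}

We need three basic properties of complete reducibility. The first two come
from the correspondence of parabolic and Levi subgroups under products and
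epimorphisms, \cite[Lem.\ 2.12]{BMR}. The third is immediate from the
Borel--Tits theorem, \cite[Prop.\ 4.1]{serre2}.

\begin{lem}
\label{lem:cr}
Let $G$ and $G'$ be connected reductive.
\begin{itemize}
\item[(i)] A closed subgroup of $G\times G'$ is $(G\times G')$-cr if and
only if its projections are $G$-cr and $G'$-cr.
\item[(ii)] Let $f\colon G\to G'$ be a surjective homomorphism. If $H$ is
$G$-cr, then $f(H)$ is $G'$-cr. The converse holds if $(\ker f)^\circ$ is a
torus.
\item[(iii)] If $H$ is $G$-cr, then $H^\circ$ is reductive.
\end{itemize}
\end{lem}

Finally, let $\dim V\le p$. For unipotent $u\in\GL(V)$ and $t\in k$, put
\[
u^t=\sum_{i=0}^{p-1}\binom ti(u-1)^i .
\]
For $t=0,1,\dots,p-1$ this is the usual power of $u$. A closed subgroup $K$
of $\GL(V)$ is \emph{saturated} if it contains all the $u^t$ whenever it
contains the unipotent element $u$. Intersections of saturated subgroups
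are saturated, so each subgroup $K$ lies in a smallest saturated subgroup
$K^{\sat}$. The following observations are Serre's \cite{serre1}.

\begin{lem}
\label{lem:sat}
Let $\dim V\le p$.
\begin{itemize}
\item[(i)] Centralizers in $\GL(V)$ and stabilizers of subspaces are
saturated. In particular, $K$ and $K^{\sat}$ stabilize the same subspaces
of $V$.
\item[(ii)] If $K$ is saturated, then $p\nmid(K:K^\circ)$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) holds because $u^t$ is a polynomial in $u$.
By the Jordan decomposition, an element of order $p$ in $K/K^\circ$ would
be the image of a unipotent $u\in K$. But $t\mapsto u^t$ connects $1$ to
$u$ inside $K$, so $u\in K^\circ$.
\end{proof}

\section{Jantzen's theorem}
\label{sec:jantzen}

In the next two lemmas $G$ is semisimple and simply connected.
The first is due to Jantzen, cf.\ \cite[Lem.\ 1.2]{jantzen0}.

\begin{lem}
\label{lem:height}
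If $\lambda$ is restricted and $\dim L(\lambda)\le p$, then
$n(\lambda)<\dim L(\lambda)$.
\end{lem}

\begin{proof}
Discard the simple factors of $G$ that act trivially. If $p\le3$, then $U$
maps to $\GL_3$ with finite kernel, so $|R^+|\le3$ and $R$ is simply laced.
Hence, for every $p$, the structure constants $N_{\alpha,\beta}$ with
$\alpha+\beta\in R$ are non-zero in $k$, and the negative root vectors in
$\Lie G$ are generated by the $f_\alpha$ of weight $-\alpha$ with $\alpha$
simple.

By Theorem \ref{thm:facts}(i), $L(\lambda)$ is therefore spanned by vectors
$f_{\alpha_s}\cdots f_{\alpha_1}v$, where $v$ is a highest weight vector
and the $\alpha_i$ are simple. Take a non-zero one of weight $w_0\lambda$.
Then $2s=n(\lambda)-n(w_0\lambda)=2n(\lambda)$. The $s+1$ vectors
$f_{\alpha_i}\cdots f_{\alpha_1}v$, $0\le i\le s$, are non-zero and have
distinct weights.
\end{proof}

\begin{lem}
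\label{lem:h1}
If $\nu$ is dominant and $m(\nu)\le p-2$, then $H^1(G,L(\nu))=0$.
\end{lem}

\begin{proof}
Suppose that $0\to L(\nu)\to Y\to k\to0$ does not split. Since $G$ is
perfect, $\nu\ne0$. So $1\le m(\nu)\le p-2$ and $p$ is odd.
If $\nu\in pX$, then all weights of $Y$ lie in $pX$ while no root does, so
$\Lie G$ kills $Y$. By Theorem \ref{thm:facts}(ii) we may then replace
$\nu$ by $\nu/p$, which does not change $m(\nu)$. Thus we may assume that
$\nu_0\ne0$.

By linkage, $\nu+\delta\in w\delta+p\mathbb ZR$ for some $w\in W$. In
particular $\nu\in\mathbb ZR$, so $n(\nu)=\sum_i p^in(\nu_i)$ is even. As
$p$ is odd, $m(\nu)$ is even too, whence
\begin{equation}
\label{eq:parity}
n(\nu_0)\le m(\nu)\le p-3 .
\end{equation}

Let $R'$ be an irreducible component of $R$ on which $\nu_0$ is non-zero.
Since $\nu_0$ is restricted and congruent to $w\delta-\delta$ modulo $pX$,
the element $w$ acts non-trivially on $R'$. So $\beta=-w\alpha$ is positive
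for some simple root $\alpha\in R'$. Modulo $p$, the positive integer
$\inprod{\nu_0+\delta,\beta^\vee}$ is congruent to
$\inprod{w\delta,-w\alpha^\vee}=-1$. Hence it is at least $p-1$.

Now take a simple coroot $\gamma_1$ of $R'$ with
$\inprod{\nu_0,\gamma_1}\ge1$. Adding one simple coroot at a time, we
obtain a chain of coroots $\gamma_1,\dots,\gamma_s$ ending at the highest
coroot of $R'$ (a device taken from \cite{serre0}). Then
$\inprod{\delta,\gamma_s}=s$ and $\inprod{\nu_0,\gamma_i}\ge1$ for all $i$,
so
\[
p-1\le\inprod{\nu_0+\delta,\beta^\vee}
\le\inprod{\nu_0,\gamma_s}+s
\le\sum_{i=1}^s\inprod{\nu_0,\gamma_i}+1\le n(\nu_0)+1 .
\]
This contradicts \eqref{eq:parity}.
\end{proof}

The last assertion of the next result is Jantzen's theorem,
\cite[Lem.\ 3.1, Prop.\ 3.2]{jantzen0}.

\begin{prop}
\label{prop:jantzen}
Let $K$ be a linear algebraic group with $K^\circ$ reductive and
$p\nmid(K:K^\circ)$. Let $A$ and $B$ be $K$-modules with
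$\dim A+\dim B\le p$. Then $H^1(K,M)=0$ for every subquotient $M$ of
$\Hom(A,B)$. In particular, every $K$-module of dimension at most $p$ is
semisimple.
\end{prop}

\begin{proof}
The quotient $K/[K^\circ,K^\circ]$ is linearly reductive. So an extension
of $k$ by $M$ splits as soon as it splits over $[K^\circ,K^\circ]$, or
equivalently over the simply connected cover of that group. We may thus
assume that $K=G$ is semisimple and simply connected. It suffices to treat
the composition factors of $\Hom(A,B)$, so we may also assume that $A$ and
$B$ are simple.

By Theorem \ref{thm:facts}(iii), $A$ and $B$ are pulled back from
restricted simple $G^r$-modules for some $r$. By Lemma \ref{lem:height} for
$G^r$, the $G^r$-module $\Hom(A,B)$ has height at most
$(\dim A-1)+(\dim B-1)\le p-2$. So the highest weight
$(\nu_0,\dots,\nu_{r-1})$ of any of its composition factors satisfies
$\sum_i n(\nu_i)\le p-2$; in particular it is restricted. That factor pulls
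back to a simple $G$-module $L(\nu)$ with $m(\nu)\le p-2$, and Lemma
\ref{lem:h1} applies.

The last assertion follows because $H^1(K,\Hom(A,B))$ classifies the
extensions of $A$ by $B$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:main}

We return to an arbitrary connected reductive group $G$. A cocharacter
$\tau$ of $G$ gives an algebra grading $\End(V)=\bigoplus_jE_j$, where
conjugation by $\rho(\tau(a))$ multiplies $E_j$ by $a^j$.

\begin{prop}
\label{prop:saturated}
If $\dim V\le p$ and $n(V)<p$, then $\rho(G)$ is saturated.
\end{prop}

\begin{proof}
Grade $\End(V)$ by $\tau_0$. Then $E_j=0$ for $j>2p-2$. Since $n$ takes
positive even values on $R^+$, the group $\rho(U)$ is a closed subvariety
of the affine space
\[
N=1+E_2+E_4+\dots+E_{2p-2},
\]
whose origin we take to be $1$. Give the linear coordinates on $E_{2j}$ the
degree $j$. The ideal of $\rho(U)$ in $k[N]$ is homogeneous, because
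$\tau_0$ normalizes $U$.

Let $c$ be the codimension of $\rho(U)$ in $N$. As $\rho(U)$ is smooth at
$1$, its ideal contains homogeneous polynomials $q_1,\dots,q_c$ with
linearly independent linear parts. Each $q_l$ has the same degree as a
coordinate occurring in its linear part, so $\deg q_l<p$.
Adjoin $\dim N-c$ of the coordinates to the $q_l$ so that the linear parts
form a basis. By induction on the degree, these $\dim N$ polynomials
generate $k[N]$, so they are a new system of coordinates. The common zero
set of the $q_l$ is thus irreducible of codimension $c$, and hence equals
$\rho(U)$.

Let $u\in\rho(U)$. Since $(u-1)^i\in\bigoplus_{j\ge i}E_{2j}$, we have
$u^t\in N$, and a coordinate of degree $j$ evaluated at $u^t$ is a
polynomial in $t$ of degree at most $j$. So $q_l(u^t)$ is a polynomial in
$t$ of degree less than $p$. It vanishes for $t=0,1,\dots,p-1$, hence
identically. Therefore $u^t\in\rho(U)$ for all $t$. This suffices, as every
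unipotent element of $\rho(G)$ is conjugate in $\rho(G)$ to an element of
$\rho(U)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma \ref{lem:cr}(ii) we may replace $G$ by a finite cover and $H$ by
its preimage. So let $G=Z\times D$, with $Z$ a torus and $D$ semisimple and
simply connected. By Proposition \ref{prop:jantzen}, $V$ is a direct sum of
simple $G$-modules, and $Z$ acts on each of them by scalars. By Theorem
\ref{thm:facts}(iii), for large $r$ the representation $\rho$ factors as
\begin{equation}
\label{eq:untwist}
G\xrightarrow{\ \varphi\ }\widetilde G=Z\times D^r
\xrightarrow{\ \tilde\rho\ }\GL(V),
\qquad \varphi(z,d)=(z,d,F(d),\dots,F^{r-1}(d)),
\end{equation}
where each summand is a restricted simple $D^r$-module. By Lemma
\ref{lem:height}, the $\widetilde G$-module $V$ has height less than $p$.
So the connected reductive group $G^*=\tilde\rho(\widetilde G)$ is
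saturated, by Proposition \ref{prop:saturated}.
Each component of $\varphi$ is surjective, so Lemma \ref{lem:cr}(i),(ii)
shows that $\varphi(H)$ is $\widetilde G$-cr and then that $\rho(H)$ is
$G^*$-cr.

Let $K=\rho(H)^{\sat}\le G^*$. If $K$ lies in a parabolic subgroup $P$ of
$G^*$, then $\rho(H)$ lies in a Levi subgroup $L$ of $P$. Being the
centralizer of a torus in $G^*$, the group $L$ is saturated, and so
$K\le L$. Thus $K$ is $G^*$-cr, and $K^\circ$ is reductive by Lemma
\ref{lem:cr}(iii). Lemma \ref{lem:sat}(ii) and Proposition
\ref{prop:jantzen} now show that $V$ is semisimple for $K$. By Lemma
\ref{lem:sat}(i), it is semisimple for $H$.
\end{proof}

\begin{rem}
One cannot omit the passage from $G$ to $\widetilde G$. Let $p\ge5$,
$G=\SL_2$ and $V=L(1+p)$, so that $\dim V=4$. On $\rho(U)$ there is a
relation $y=x^p$ between two non-zero matrix entries. Its degree is just
too large for the interpolation above, and indeed $\rho(G)$ is not
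saturated.
\end{rem}

\section{Proofs of Theorems \ref{thm:converse} and \ref{thm:end}}
\label{sec:converse}

We use the standard method of moving a subgroup into a Levi subgroup one
layer at a time, cf.\ \cite{LS}. Suppose that $G\le\GL(V)$, and let $P$ be
a parabolic subgroup of $G$. Choose a cocharacter $\tau$ of $G$ whose
grading satisfies $P=G\cap E_{\ge0}$. Then $G\cap E_0$ is a Levi subgroup
of $P$, and $R_u(P)=G\cap(1+E_{>0})$. Let $V_i$ be the weight spaces of
$\tau$ in $V$, and put $\fg=\Lie G$ and $\fg_j=\fg\cap E_j$. Write $x\in P$
as $x_0+x_1+\cdots$ with $x_j\in E_j$. The map $x\mapsto x_0$ is the
projection onto the Levi subgroup, and we let $P$ act on $V_i$, $E_j$ and
$\fg_j$ through this map.

\begin{lem}
\label{lem:layer}
Let $H\le P$ and $j\ge1$, and suppose that $x_i=0$ for all $x\in H$ and
$0<i<j$. Then $z(x)=x_jx_0^{-1}$ defines a $1$-cocycle $H\to\fg_j$. If $z$
is a coboundary, then an $R_u(P)$-conjugate of $H$ satisfies the hypothesis
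with $j+1$ in place of $j$.
\end{lem}

\begin{proof}
Take root subgroups for a maximal torus containing the image of $\tau$, and
write $1\ne y\in R_u(P)$ as a product of root elements
$1+t_\alpha e_\alpha+\cdots$, one for each root with
$\inprod{\alpha,\tau}>0$. The lowest term of $y-1$ is
$\sum t_\alpha e_\alpha$, summed over those $\alpha$ with $t_\alpha\ne0$
for which $\inprod{\alpha,\tau}$ is least. Hence $y\mapsto y_j$ maps
$G\cap(1+E_{\ge j})$ onto $\fg_j$. Taking $y=xx_0^{-1}$ gives
$z(x)\in\fg_j$, and comparing terms of degree $j$ gives
$z(xx')=z(x)+x_0z(x')x_0^{-1}$.

If $z(x)=x_0bx_0^{-1}-b$ with $b\in\fg_j$, choose $y\in G\cap(1+E_{\ge j})$
with $y_j=b$. Then $yxy^{-1}\equiv x_0+x_j+bx_0-x_0b=x_0$ modulo $E_{>j}$
for all $x\in H$.
\end{proof}

The hypothesis is empty for $j=1$, and $E_j=0$ for large $j$. So if the
cocycle is a coboundary at every stage, then $H$ lies in a Levi subgroup
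of $P$.

\begin{proof}[Proof of Theorem \ref{thm:converse}]
(i) One implication is Lemma \ref{lem:cr}(iii). For the other, let
$H^\circ$ be reductive. By Lemma \ref{lem:cr}(ii) we may assume that
$G\le\GL(V)$. Let $H\le P$. For $j\ge1$ we have
$\fg_j\subseteq\bigoplus_i\Hom(V_i,V_{i+j})$ and
$\dim V_i+\dim V_{i+j}\le p$. Proposition \ref{prop:jantzen}, applied to
the composition factors of $\fg_j$, gives $H^1(H,\fg_j)=0$. So $H$ lies in
a Levi subgroup of $P$.

(ii) We use the factorization \eqref{eq:untwist} and the saturated group
$G^*$, whose construction did not involve $H$. The group $K=\rho(H)^{\sat}$
acts faithfully and semisimply on $V$, so $K^\circ$ is reductive. By Lemma
\ref{lem:sat}(ii) and part (i), $K$ is $G^*$-cr. A parabolic subgroup of
$G^*$ is the stabilizer in $G^*$ of a flag in $V$, so it contains $K$ if it
contains $\rho(H)$. Hence $\rho(H)$ is $G^*$-cr.

By Lemma \ref{lem:cr}(i),(ii), the projection of $\varphi(H)$ to any simple
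factor of $\widetilde G$ acting non-trivially on $V$ is completely
reducible in that factor. Let $S$ be a simple factor of $D$, and let $H_S$
be the projection of $H$ to $S$. Since $V$ is non-degenerate, one of the
$r$ copies of $S$ in $\widetilde G$ acts non-trivially, so some $F^i(H_S)$
is $S$-cr. By Lemma \ref{lem:cr} again, each $H_S$ is $S$-cr and $H$ is
$G$-cr.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:end}]
Again we may assume that $G\le\GL(V)$. By hypothesis, $\End(V)$ is
semisimple under conjugation by $H$. Consider the cocycle $z$ of Lemma
\ref{lem:layer}, and let $\pi_i\in E_0$ be the projection onto $V_i$. For
$x\in H$ we have $x\pi_ix^{-1}\equiv\pi_i+[z(x),\pi_i]$ modulo $E_{>j}$.
Thus $k\pi_i+E_j$ is a submodule of the semisimple $H$-module
$E_{\ge0}/E_{>j}$, and it contains a fixed vector $\pi_i-b_i$ with
$b_i\in E_j$. This says that
\[
[z(x),\pi_i]=x_0b_ix_0^{-1}-b_i .
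\]
Multiply on the right by $\pi_i$ and sum over $i$. Since
$\pi_iz(x)\pi_i=0$, we obtain $z(x)=x_0bx_0^{-1}-b$ with
$b=\sum_ib_i\pi_i\in E_j$. As $\fg_j$ is a direct summand of the semisimple
$H$-module $E_j$, the cocycle $z$ is a coboundary in $\fg_j$ as well. So
$H$ is $G$-cr.

For separability we use a map familiar from \cite{BR}. Choose an
$H$-equivariant projection $\pi\colon\End(V)\to\fg$ and define
$f\colon G\to\fg$ by $f(g)=\pi(g-1)$. This map is $H$-equivariant, and it
is \'etale at $1$ because its differential there is the identity. Let $C$
be an irreducible component of $f^{-1}(\fg^H)$ through $1$, so that
$\dim C\ge\dim\fg^H$. For $x\in H$, the maps $g\mapsto g$ and
$g\mapsto xgx^{-1}$ from $C$ to $G$ agree at $1$ and have the same
composite with $f$. They therefore agree near $1$, and so on all of $C$.
Hence $C\subseteq C_G(H)$ and $\dim C_G(H)\ge\dim\fg^H$. The reverse
inequality holds because $\Lie C_G(H)\subseteq\fg^H$.
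\end{proof}

\end{document}
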